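# HADRONIC PRODUCTION OF A HIGGS BOSON AND TWO JETS AT NEXT-TO-LEADING LOGARITHMIC ACCURACY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the next-to-leading order prediction for Higgs + 2 jet production by gluon fusion to all orders in $\alpha_s$, for a Higgs boson lying between two jets widely separated in rapidity. We compute in closed form the virtual and real corrections to the central Higgs vertex. They raise the accuracy of the rate from leading to next-to-leading logarithms. In the same limit we determine the colour-suppressed two-loop corrections, up to one function multiplying $n_f/N$. The all-order and two-loop statements rely on standard Reggeon factorisation.

## 1. Higgs–Reggeon coupling in the large $m_t$ limit

In this paper we study Higgs + 2 jet production in the region selected by weak boson fusion (WBF) cuts. The Higgs boson couples to gluons through

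$$
\mathcal L=\frac C2\,H\,G^a_{\mu\nu}G^{a\,\mu\nu},\qquad C=C_0\Big(1+\frac{11\alpha_s}{4\pi}\Big),\qquad C_0=\frac{\alpha_s(\mu)}{6\pi v},\tag{1}
$$

so transverse momenta should not greatly exceed $m_t$.

Campbell, Ellis and Williams [1] computed the rate at next-to-leading order (NLO) from analytic amplitudes, improving on a semi-numerical calculation [2]. Top-mass effects have since been included approximately at NLO [3], and the two-loop amplitudes are known at leading colour [4]. Under WBF cuts, each order in $\alpha_s$ brings a further power of the rapidity separation. The Born vertex for central Higgs emission [5] has been used to sum the leading logarithms (LL), together with some subleading real-emission terms [6]. Loop corrections are known for a *forward* Higgs boson [7]. To our knowledge the correction to the *central* vertex has not been computed, and it is the ingredient missing at next-to-leading logarithmic (NLL) accuracy.

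Let partons $a,b$ transfer transverse momenta $q_1,q_2$, and let $p\neq0$ be the transverse momentum of the Higgs boson. We write transverse vectors as complex numbers and define

$$
m_\perp^2=m_H^2+|p|^2,\qquad \varphi=\arg(q_1/q_2),\qquad \eta_1=y_1-y_H,\qquad \eta_2=y_H-y_2 ,
$$

where $y_{1,2}$ are the jet rapidities. We take $\eta_1,\eta_2$ large and drop exponentially small terms. There are $N$ colours and $n_f$ light flavours, and $b_0=(11N-2n_f)/3$.

Up to a phase, the Born amplitude is $4g^2C_0\,s\,(T_a\!\cdot T_b)\cos\varphi/(|q_1||q_2|)$ [5]. It gives

$$
\frac{d\sigma^{(0)}_{ab}}{dy_H\,d^2p}=\frac{C_0^2}{4\pi^3}\int d^2q_1\,d^2q_2\;h_a(q_1)h_b(q_2)\cos^2\!\varphi\;\delta^2(q_1+q_2-p),\qquad h_a=\frac{2\alpha_sC_a}{\sqrt{N^2-1}\,|q|^2},\tag{2}
$$

with $C_q=C_F$ and $C_g=N$.

To go to higher orders we use **Reggeon factorisation**:

- An amplitude is a sum over exchanges of Reggeised gluons (Reggeons) between clusters of particles well separated in rapidity. The vertex of each cluster is independent of the other clusters.
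- At lowest order a parton couples to $n$ Reggeons through $g^nT^{(c_1}\cdots T^{c_n)}$. Odd and even $n$ have opposite signature.
- At NLL accuracy only single-Reggeon exchange contributes to the rate. A gap $\eta$ then carries a factor $e^{\omega(q)\eta}/|q|^2$, where $\omega$ is the gluon trajectory.

For QCD this is established at NLL accuracy [8], and its multi-Reggeon form [9] agrees with the two-loop five-parton amplitudes [10]. As in earlier work [5–7,11], we assume that it survives one insertion of Eq. (1). The four-quark calculation of Section 2 and the tree-level calculation of Section 3 do not need this assumption. The main results are Eqs. (17) and (23).

## 2. One-loop results

We start from the unrenormalised one-loop correction to $H\to q\bar qq'\bar q'$ of Ellis, Giele and Zanderighi. It is given in Eqs. (28)–(32) and Appendices A and B of the corrected version of Ref. [12], whose notation we use. We set $\mu=1$, work in $4-2\epsilon$ dimensions and suppress the factor $c_\Gamma$.

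Relative to the Born term, the correction is

$$
\frac{\alpha_s}{2\pi}\,{\rm Re}\Big[Y^A+\frac1{2\hat A}\sum X^A\Big].
$$

The sum runs over the orderings $(1234),(2143),(3412),(4321)$, and $\hat A$ is the Born factor in square brackets in Eq. (11) of Ref. [12].

In our limit $s_{12}=-|q_1|^2$, $s_{34}=-|q_2|^2$ and

$$
s_{23}\simeq s_{14}\simeq-s_{13}\simeq-s_{24}\simeq s,\qquad s_{234}\simeq-s_{134}\simeq s_1,\qquad s_{123}\simeq-s_{124}\simeq s_2 ,
$$

where $s_i=|q_i|m_\perp e^{\eta_i}$ and $s_1s_2=s\,m_\perp^2$. The combination $\Omega=s_{13}s_{24}-s_{14}s_{23}$ is only of order $s$, and $\hat A\simeq\Omega^2/(s_{12}s_{34})^2$ is of order $s^2$.

The coefficients $f_1,\dots,f_{12}$ in $X^A$ behave as follows.

1. We have $f_1\simeq-2\hat A$, since its other terms of order $s^2$ cancel.
2. The functions $f_5,f_7,f_8,f_{10}$, and the difference of $f_{11}$'s that occurs, are of order $s$ and drop out.
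3. The terms $L_1f_2$, $L_0f_3$, $L_0f_4$, $f_6$ and $f_9$ contribute to the coefficient of $\ln(s_{123}/s_{12})$. In units of $s^2/(s_{12}s_{34})$ they give, in that order,
$$\tfrac12\Big(N+\frac1N\Big)+3N-\frac3N-\frac72N+\frac5{2N}=0 .$$
4. The rational part of $L_1f_2$ and the function $f_{12}$ each grow faster than $\hat A$. Put $w=s_{13}+s_{23}$ and $w'=s_{14}+s_{24}$. Apart from terms smaller than $s^2$, the orderings $(1234)$ and $(2143)$ together give $(N+1/N)/(2s_{12}^2s_{34})$ times
$$
-\frac{s_{23}^2w'^2}{w}-\frac{s_{14}^2w^2}{w'}+s_{13}s_{14}w+s_{23}s_{24}w'-\Omega(s_{13}+s_{24})=-\Omega^2\,\frac{w+w'}{ww'} .
$$
This identity is exact and follows from $\Omega=ww'-ws_{14}-w's_{23}$. Since $w+w'=m_H^2-s_{12}-s_{34}$ is fixed, the result is suppressed by $1/s_2^2$. The other two orderings are likewise suppressed by $1/s_1^2$.

The two-mass boxes in $Y^A$ with mass $s_{12}$ or $s_{34}$ tend to $-\pi^2/2+\pi^2/2=0$. The correction is therefore $\alpha_s/2\pi$ times the real part of

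$$
\Big(N-\frac2N\Big)U_++\frac2N\,U_-+\sum_{i=1}^2|q_i|^{-2\epsilon}\Big[\frac1{N\epsilon^2}+\frac{b_0-3C_F}{\epsilon}\Big]+\frac{80N}9+\frac8N-\frac{20n_f}9 .\tag{3}
$$

Here

$$
\begin{aligned}
U_+={}&-\frac{(-s_{23})^{-\epsilon}+(-s_{14})^{-\epsilon}}{\epsilon^2}-{\rm Ls}^{2me}_{-1}(s_{123},s_{234};s_{23},m_H^2)-{\rm Ls}^{2me}_{-1}(s_{124},s_{134};s_{14},m_H^2)\\
&-{\rm Ls}_{-1}(s_{12},s_{23};s_{123})-{\rm Ls}_{-1}(s_{12},s_{14};s_{124})-{\rm Ls}_{-1}(s_{34},s_{23};s_{234})-{\rm Ls}_{-1}(s_{34},s_{14};s_{134}),
\end{aligned}
$$

and $U_-$ is obtained by $1\leftrightarrow2$.

Write $L_x=\ln(-x-i0)$. For $|\sigma|\gg|A|,|A'|\gg|t|,m_H^2$, the inversion formula for the dilogarithm gives

$$
\begin{aligned}
{\rm Ls}_{-1}(t,\sigma;A)&\to-\tfrac{\pi^2}6-\tfrac12L_\sigma^2+\tfrac12L_A^2+L_t(L_\sigma-L_A),\\
{\rm Ls}^{2me}_{-1}(A,A';\sigma,m_H^2)&\to(L_\sigma-L_A)(L_\sigma-L_{A'})+{\rm Li}_2\big(1-e^{L_{m_H^2}-\theta}\big),
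\end{aligned}
$$

with $\theta=L_A+L_{A'}-L_\sigma$. Let $\lambda_i=\ln|q_i|^2$ and $\lambda_H=\ln m_\perp^2$. The terms in $L_\sigma^2$ cancel, leaving

$$
U_\pm=-\frac2{\epsilon^2}+\frac{2L_{\pm s}}\epsilon+\frac{2\pi^2}3-\sum_\theta\Big[\frac{\theta^2}2+{\rm Li}_2\big(1-e^{L_{m_H^2}-\theta}\big)\Big]-\lambda_1\big(2L_{\pm s}-L_{s_2}-L_{-s_2}\big)-\lambda_2\big(2L_{\pm s}-L_{s_1}-L_{-s_1}\big).
$$

The sum is over the two two-mass boxes. In $U_-$ both have $\theta=\lambda_H-i\pi$. In $U_+$ they have $\theta=\lambda_H\mp i\pi$, and the second dilogarithm acquires the extra term $2\pi i\ln(|p|^2/m_\perp^2)$. Using $\ln s=\eta_1+\eta_2+(\lambda_1+\lambda_2)/2$, we find

$$
{\rm Re}\,U_\pm=\sum_i\Big[\Big(\frac{2\eta_i}\epsilon-\frac1{\epsilon^2}\Big)|q_i|^{-2\epsilon}-\frac12(\lambda_i-\lambda_H)^2\Big]+\frac{5\pi^2}3-2\,{\rm Li}_2\Big(\frac{|p|^2}{m_\perp^2}\Big),\tag{4}
$$

$$
U_+-U_-=-2\pi i\Big[\frac1\epsilon-\ln\frac{|q_1|^2|q_2|^2}{|p|^2}\Big].\tag{5}
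$$

The real parts are equal, so quarks and antiquarks give the same result.

In units of $\alpha_s/4\pi$, the one-loop trajectory is $2N|q|^{-2\epsilon}/\epsilon$. In the same units, the unrenormalised correction to the quark impact factor is [13]

$$
|q|^{-2\epsilon}\Big[N\Big(-\frac1{\epsilon^2}+\frac1{3\epsilon}+\frac{13}{18}+\frac{\pi^2}2\Big)-n_f\Big(\frac1{3\epsilon}+\frac59\Big)+\frac1N\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+4\Big)\Big].
$$

From Eq. (3) we subtract the two impact factors and the two trajectory terms. All dependence on $\eta_i$ and all $1/N$ terms cancel, as factorisation requires. The only pole left is $(b_0/2\epsilon)\sum_i|q_i|^{-2\epsilon}$, which is removed by renormalising the coupling in $C_0$.

Including the correction to $C$ and restoring $\mu$, the squared Higgs vertex is multiplied by $1+\alpha_sV/2\pi$, with

$$
\boxed{V=11+b_0\ln\frac{\mu^2}{|q_1||q_2|}+\frac{67N-10n_f}9+N\Big[\frac{2\pi^2}3-2\,{\rm Li}_2\Big(\frac{|p|^2}{m_\perp^2}\Big)-\frac12\sum_{i=1}^2\ln^2\frac{|q_i|^2}{m_\perp^2}\Big].}\tag{6}
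$$

By factorisation, the same $V$ applies to the $qg$ and $gg$ channels.

## 3. Real emission results

We next add a gluon with transverse momentum $k=q_1+q_2-p$ and rapidity $y_H+y$. Tree amplitudes with off-shell gluons can be generated numerically [14], but here we need an analytic form.

We write four-vectors as $(a^+,a^-;a,\bar a)$, with $2a\cdot b=a^+b^-+a^-b^+-a\bar b-\bar ab$. The incoming momenta and polarisations of the two Reggeons and the gluon are

$$
\begin{aligned}
P_1&=(k^++p^+,0;q_1,\bar q_1),& e_1&=(1,0;0,0),\\
P_2&=(0,k^-+p^-;q_2,\bar q_2),& e_2&=(0,1;0,0),\\
P_3&=-(k^+,k^-;k,\bar k),& e_3&=(0,\bar k/k^+;1,0).
\end{aligned}
$$

The other helicity gives the complex conjugate amplitude. With $x=e^y$ we have $k^+p^-=|k|m_\perp x$ and $p^+k^-=|k|m_\perp/x$. We define

$$
\begin{gathered}
r_i=q_i-k,\qquad Q=q_1+q_2,\qquad z_1=\frac{|k|x}{|k|x+m_\perp},\qquad z_2=\frac{|k|}{|k|+m_\perp x},\\
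D_1=|r_1|^2+p^+k^-,\qquad D_2=|r_2|^2+k^+p^-,\\
u_1=p^+k^--k\bar p,\qquad u_2=k^+p^--\bar kp,\qquad \hat s=m_H^2+u_1+u_2 .
\end{gathered}
$$

Here $z_1$ and $z_2$ are the fractions $k^\pm/(k^\pm+p^\pm)$.

Two fields combine through the three-gluon vertex and through eikonal emission from the fast partons [15]. The resulting conserved current is

$$
\Gamma_{ij}=e_i\!\cdot\!e_j\Big[P_i-P_j-\frac{P_i^2\,e_i}{e_i\!\cdot\!P_j}+\frac{P_j^2\,e_j}{e_j\!\cdot\!P_i}\Big]+2(e_i\!\cdot\!P_j)\,e_j-2(e_j\!\cdot\!P_i)\,e_i .
$$

The one- and two-particle field strengths are

$$
G_i=P_i\wedge e_i,\qquad G_{ij}=\frac{(P_i+P_j)\wedge\Gamma_{ij}}{(P_i+P_j)^2}-e_i\wedge e_j .
$$

We contract them using $(a\wedge b)\circ(c\wedge d)=4[(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c)]$. The Born vertex is $G_1\circ G_2=-(q_1\bar q_2+\bar q_1q_2)$. The emission vertex is $gf^{c_1c_2c_3}$ times

$$
G_{23}\circ G_1+G_{31}\circ G_2+G_{12}\circ G_3 .\tag{7}
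$$

It is gauge invariant, because $e_3\to P_3$ sends $G_{i3}\to-G_i$ and $G_3\to0$.

Splitting into self-dual and anti-self-dual parts, as in Ref. [16], we have

$$
\begin{aligned}
(a\wedge b)\circ G_1&=-q_1(\bar ab^--a^-\bar b)-\bar q_1(ab^--a^-b),\\
(a\wedge b)\circ G_2&=\bar q_2(a^+b-ab^+)+q_2(a^+\bar b-\bar ab^+).
\end{aligned}
$$

*First term.* Here $\Gamma_{23}=(0,\bar r_2;-k^+,0)$ and $(P_2+P_3)^2=-D_2$. The terms in $\bar q_1$ cancel, and

$$
G_{23}\circ G_1=q_1\bar r_2^2/D_2 .\tag{8}
$$

*Second term.* With $e_3'=e_3+P_3/k$ we have $G_{13}(e_3)=G_{13}(e_3')+G_1/k$. Also $\Gamma_{13}(e_3')=(\bar k/k)(-r_1,0;0,k^-)$ and $(P_1+P_3)^2=-D_1$. Since $G_{31}=-G_{13}$,

$$
k\,G_{31}\circ G_2=\bar q_1q_2+q_1\bar q_2+\bar k\bar q_2r_1^2/D_1 .\tag{9}
$$

*Third term.* The products we need are $(e_1\wedge e_2)\circ G_3=\bar k$ and

$$
\begin{aligned}
2k\,(P_1+P_2)\cdot e_3&=u_1,& 2(P_1+P_2)\cdot P_3&=-u_1-u_2,\\
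2k\,\Gamma_{12}\cdot e_3&=\gamma_1,& 2\,\Gamma_{12}\cdot P_3&=\gamma_2-\gamma_1,
\end{aligned}
$$

where $\gamma_1=z_2|q_1|^2-k\bar q_1-u_1/2$ and $\gamma_2=z_1|q_2|^2-\bar kq_2-u_2/2$. Using $|k|^2\hat s=u_1u_2+\bar kQu_1+k\bar Qu_2$, we obtain

$$
k\,G_{12}\circ G_3=-|k|^2-\frac{u_1\gamma_2+u_2\gamma_1}{\hat s}=-\frac{\mathcal N}{\hat s},\tag{10}
$$

$$
\mathcal N(x)=u_1\big(\bar kq_1+z_1|q_2|^2\big)+u_2\big(k\bar q_2+z_2|q_1|^2\big).
$$

Thus Eq. (7) equals $(\bar q_1q_2+B)/k$, with

$$
B=q_1\bar q_2+\frac{\bar k\bar q_2r_1^2}{D_1}+\frac{kq_1\bar r_2^2}{D_2}-\frac{\mathcal N}{\hat s}.\tag{11}
$$

After summing over colours and helicities, the emission replaces $\cos^2\varphi$ in Eq. (2) by

$$
\frac{\alpha_sN}{\pi^2}\,\frac{d^2k\,dy}{|k|^2}\,W(y),\qquad W=\frac{|\bar q_1q_2+B|^2}{4|q_1|^2|q_2|^2}.\tag{12}
$$

Two limits check this result.

- As $y\to+\infty$, $B\to\bar q_1\bar q_2r_1/\bar r_1$, and as $y\to-\infty$, $B\to q_1q_2\bar r_2/r_2$. Hence $W(+\infty)=\cos^2\arg(r_1/q_2)$ and $W(-\infty)=\cos^2\arg(q_1/r_2)$. These are the LL emissions on either side of the Born vertex.
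- For small $q_1$ and $q_2$,
$$B\simeq q_1\bar q_2\,\frac{m_H^4}{\hat s^2}+\bar q_1\bar q_2\,z_1^2\,\frac k{\bar k}+q_1q_2\,z_2^2\,\frac{\bar k}k .$$
The azimuthal average of $W$ is then $(\hat s^4+\hat t^4+\hat u^4+m_H^8)/4\hat s^4$, which reproduces $gg\to Hg$ [17].

The rate will involve the subtracted integral

$$
R=\int_{-\infty}^\infty dy\,\big[W(y)-\theta(y)W(+\infty)-\theta(-y)W(-\infty)\big].\tag{13}
$$

The amplitude is a rational function of $x$ with six poles,

$$
\bar q_1q_2+B=B_0+\sum_{j=1}^6\frac{B_jx_j}{x+x_j},\qquad B_0=\bar q_1q_2+\bar q_1\bar q_2\,\frac{r_1}{\bar r_1}.
$$

They come from $D_1$, $D_2$, $z_1$, $z_2$ and the two zeros of $\hat s$:

| $j$ | $x_j$ | $B_j$ |
|---|---|---|
| 1 | $\lvert k\rvert m_\perp/\lvert r_1\rvert^2$ | $-\bar k\,\bar q_2\,r_1/\bar r_1$ |
| 2 | $\lvert r_2\rvert^2/(\lvert k\rvert m_\perp)$ | $k\,q_1\,\bar r_2/r_2$ |
| 3 | $m_\perp/\lvert k\rvert$ | $k\,\lvert q_2\rvert^2/Q$ |
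| 4 | $\lvert k\rvert/m_\perp$ | $-\bar k\,\lvert q_1\rvert^2/\bar Q$ |
| 5, 6 | roots of Eq. (14) | $\mathcal N(-x_{5,6})/[\lvert k\rvert m_\perp(x_{6,5}-x_{5,6})]$ |

$$
x_5x_6=1,\qquad x_5+x_6=\frac{m_H^2-k\bar p-\bar kp}{|k|m_\perp}.\tag{14}
$$

For $j=3,4$ we used $\hat s=-|Q|^2$ at the pole. Since $m_\perp>|p|$, we have $x_5+x_6>-2$, so no $x_j$ lies on the negative real axis.

The subtraction in Eq. (13) replaces each $x_j/(x+x_j)$ by $\theta(1-x)$. Partial fractions and the integral

$$
\int_0^\infty\frac{dx}x\Big[\frac{x_j}{x+x_j}-\theta(1-x)\Big]=\ln x_j
$$

then give

$$
\boxed{R=\frac1{4|q_1|^2|q_2|^2}\Big[2\,{\rm Re}\Big(\bar B_0\sum_{j=1}^6B_j\ln x_j\Big)+\sum_{i,j=1}^6B_i\bar B_j\,\Lambda(x_i,\bar x_j)\Big],}\tag{15}
$$

$$
\Lambda(x,x')=\frac{x'\ln x-x\ln x'}{x'-x},\qquad \Lambda(x,x)=\ln x-1 .\tag{16}
$$

Logarithms take their principal values, and degenerate points are reached by continuity.

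As $k\to0$, each of $B_1,\dots,B_6$ is $O(|k|)$. For $B_5$ this holds because at its pole $k^+p^-\simeq-m_H^2$, $u_1=O(|k|)$, $z_2=O(|k|^2)$, and the denominator tends to $-m_H^2$. The case of $B_6$ is symmetric. Since $\Lambda$ grows only logarithmically, $R=O(|k|\ln|k|)$. Therefore $R/|k|^2$ is integrable at $k=0$ without a regulator.

## 4. The rate at NLL accuracy

Let $\mathcal K$ be the NLL BFKL kernel in its standard symmetric form [18]. Let $\Phi_a$ be the NLO forward-jet vertex [19], which reduces to $h_a$ at lowest order. Its energy scale $s_0$ fixes the starting rapidities $y_a=\ln(p_a^+/\sqrt{s_0})$ and $y_b=-\ln(p_b^-/\sqrt{s_0})$.

We define $F_a(q,\eta)=(e^{\eta\mathcal K}\Phi_a)(q)$. It is normalised so that the Mueller–Navelet dijet cross section is $\int d^2q\,F_a(q,y_a-y)F_b(-q,y-y_b)$ for any intermediate $y$. These functions are finite after collinear factorisation. Convolution with the parton densities is understood.

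The Higgs + 2 jet rate is then

$$
\boxed{\begin{aligned}\frac{d\sigma_{ab}}{dy_H\,d^2p}={}&\frac{C_0^2}{4\pi^3}\int d^2q_1\,d^2q_2\;F_a(q_1,y_a-y_H)\,F_b(q_2,y_H-y_b)\\&\times\Big[\Big(1+\frac{\alpha_s}{2\pi}V\Big)\cos^2\!\varphi\;\delta^2(k)+\frac{\alpha_sN}{\pi^2}\,\frac R{|k|^2}\Big],\end{aligned}}\tag{17}
$$

with $k=q_1+q_2-p$. It contains all terms of relative order $\alpha_s^n\eta^n$ and $\alpha_s^{n+1}\eta^n$, in every partonic channel and with full colour.

The derivation follows the construction used for central jets [8,20]. Group the final state into clusters separated by gaps larger than $\Delta$, with $1\ll\Delta\ll\eta_i$. At LL accuracy every cluster is one particle with its Born vertex. At NLL accuracy, one element of the chain carries an extra $\alpha_s$ without an extra rapidity integration. There are three cases.

1. The element is a jet vertex, a gap, or a cluster without the Higgs boson. It is then the same as in dijet production, and is included in $\Phi_a$, $\Phi_b$ or $\mathcal K$.
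2. The Higgs vertex is corrected at one loop. This gives $V$, because Eq. (6) was defined with the same impact factors and with gaps measured in rapidity.
3. The Higgs cluster contains a gluon with $|y|<\Delta$. This gives Eq. (12). A quark pair in this cluster would cost $\alpha_s^2$.

The functions $F_a$ and $F_b$ evolve all the way to $y_H$. They therefore already contain an LL gluon with $0<y<\Delta$ or $-\Delta<y<0$, weighted by $W(\pm\infty)$. Removing this double counting and letting $\Delta\to\infty$ turns Eq. (12) into Eq. (13). This establishes Eq. (17).

Three features test the result.

- No infrared pole remains in the bracket. The virtual poles and the real soft singularity are both exhausted by the evolution.
- The explicit $\mu$ dependence of $V$ cancels that of $C_0^2$ at this order.
- The $\varphi$-dependent collinear double logarithm cancels between $V$ and $R$.

To see the last point, take $|q_1|\ll|k|\ll|p|\sim m_H$. Then $B\simeq q_1\bar q_2$ for $|y|<\ln(m_\perp/|k|)$, and $B$ takes its asymptotic values outside this range. After averaging over the direction of $k$, we have $R\simeq(\cos^2\varphi-\frac12)\ln(m_\perp/|k|)$. The $k$ integral gives

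$$
\frac{\alpha_sN}{4\pi}\Big(\cos^2\varphi-\frac12\Big)\ln^2\frac{m_\perp^2}{|q_1|^2},
$$

whose $\cos^2\varphi$ term cancels the double logarithm from Eq. (6).

### 4.1 Weak boson fusion

The WBF cuts of Ref. [1] require jets in opposite hemispheres, more than 4.2 units of rapidity apart. Equation (17) describes the part of this sample with a central Higgs boson. The tagging jets are here forward and backward jets, rather than the two hardest ones. Since the gaps are only moderately large, a practical prediction should be matched to the NLO rate.

The azimuthal correlation of the jets is used to separate gluon fusion from WBF. The virtual correction in Eq. (17) is proportional to $\cos^2\varphi$, so it preserves the Born zero at $\varphi=\pi/2$. At NLL accuracy this zero is filled only by real radiation, through $R$ and through $F_a$ and $F_b$.

## 5. Two-loop results

We now determine the colour-suppressed two-loop terms, which Ref. [4] omits. Let $\Sigma_{ab}$ be the squared amplitude for $ab\to aHb$ through two loops, summed over colours and helicities and divided by its Born value. Each quark line is averaged over $q$ and $\bar q$. The method is that of Refs. [9,10]. A similar structure appears in the non-factorisable corrections to WBF [21].

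Label each contribution by the numbers $(m,n)$ of Reggeons in the two gaps. After the average, only odd $m$ and $n$ interfere with the Born amplitude. Through two loops we therefore need $(1,1)$, $(1,3)$, $(3,1)$ and $(3,3)$, together with the squares of the one-loop terms $(1,2)$, $(2,1)$ and $(2,2)$.

Two Reggeons from the same side cannot produce the Higgs boson, since both lack the same light-cone momentum component. The $(1,2)$ and $(1,3)$ vertices are therefore connected, and enter at tree level with one and two structure constants respectively. Each colour structure is antisymmetric in two indices on the multi-Reggeon side. It vanishes against the symmetric parton coupling, and the same holds for $(2,1)$ and $(3,1)$.

In $(2,2)$ and $(3,3)$ the parton couplings use up all available powers of $g$. One Reggeon then emits the Higgs boson through the Born vertex, and the others are spectators. Each spectator supplies the eikonal phase at impact parameter $\mathbf b$,

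$$
\chi=\alpha_s\Big(\frac1\epsilon+\ell\Big)+O(\epsilon),\qquad \ell=\ln\frac{\mu^2\mathbf b^2e^{2\gamma_E}}4 .
$$

If the spectators carry total transverse momentum $l$, the emitting line gives

$$
f(l)={\rm Re}\,f_c(l),\qquad f_c(l)=\frac1{(q_1-l)(\bar q_2+\bar l)} .
$$

Let $\langle\cdots\rangle$ denote the average over $\mathbf b$ weighted by the Fourier transform of $f$, normalised so that $\langle1\rangle=1$. The Born, $(2,2)$ and $(3,3)$ amplitudes are in the ratio

$$
\mathcal C_1:\;i\,\mathcal C_2\langle\chi\rangle:\;-\tfrac12\,\mathcal C_3\langle\chi^2\rangle,\qquad \mathcal C_n=T_a^{(c_1}\cdots T_a^{c_n)}\;T_b^{(c_1}\cdots T_b^{c_n)} .
$$

**Colour.** In a representation with index $T_R$ and symmetrised quartic trace $d_R^{abcd}$,

$$
{\rm tr}\,T^{(a}T^{b)}T^{(c}T^{d)}=d_R^{abcd}+\frac{T_R}{12}\big(f^{ace}f^{bde}+f^{ade}f^{bce}\big).
$$

It follows that

$$
\frac{{\rm tr}\,\mathcal C_1\mathcal C_3}{{\rm tr}\,\mathcal C_1^2}=\frac{N^2}{24}+\kappa_{ab},\qquad \frac{{\rm tr}\,\mathcal C_2^2}{{\rm tr}\,\mathcal C_1^2}=\frac{N^2}{16}+\kappa_{ab}.
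$$

The standard values of $d_R^{abcd}d_{R'}^{abcd}$ [22] give

$$
\kappa_{gg}=\frac32,\qquad\kappa_{qg}=\frac14,\qquad\kappa_{qq}=-\frac14+\frac3{4N^2}.\tag{18}
$$

The $N^2$ terms are the same in all channels, and we absorb them into the squared vertex. What remains in $\Sigma_{ab}$ is

$$
-\kappa_{ab}\big(\langle\chi^2\rangle-\langle\chi\rangle^2\big)=-\alpha_s^2\kappa_{ab}\big(\langle\ell^2\rangle-\langle\ell\rangle^2\big)+O(\epsilon).\tag{19}
$$

This is finite, because a variance is unchanged by the constant $1/\epsilon$.

**Kinematics.** Set $\mu=1$ and first use the complex weight $f_c$. For $0<\nu<1$, the Fourier transform of a power gives

$$
\langle e^{-\nu\ell}\rangle_c=\frac{e^{-2\gamma_E\nu}\,\Gamma(1-\nu)}{\Gamma(1+\nu)}\;\nu\int\frac{d^2l}\pi\,|l|^{2\nu-2}\,\frac{f_c(l)}{f_c(0)} .
$$

The prefactor is $1+O(\nu^3)$. Let $\tau_<$ and $\tau_>$ be the smaller and larger of $|q_1|^2$ and $|q_2|^2$. Put $\zeta=-q_1\bar q_2$ and $\xi=\zeta/\tau_>$.

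Expanding in geometric series, the azimuthal average of $f_c(l)/f_c(0)$ at $|l|^2=\tau$ is $\zeta/(\zeta-\tau)$ for $\tau<\tau_<$. It is $\zeta/(\tau-\zeta)$ for $\tau>\tau_>$, and zero in between. Hence

$$
\langle e^{-\nu\ell}\rangle_c=\tau_<^\nu\Big[1+\nu\sum_{n\ge1}\frac{\bar\xi^{\,n}}{n+\nu}\Big]+\tau_>^\nu\,\nu\sum_{n\ge1}\frac{\xi^n}{n-\nu}+O(\nu^3).\tag{20}
$$

We expand in $\nu$ and use $|1-\xi|^2=|p|^2/\tau_>$. The first order gives

$$
\langle\ell\rangle_c=-\ln\frac{|q_1|^2|q_2|^2}{|p|^2},\tag{21}
$$

which agrees with the independent one-loop result in Eq. (5). The second order gives

$$
\langle\ell^2\rangle_c=\ln^2\tau_<-2\ln\tau_<\,\ln(1-\bar\xi)-2\ln\tau_>\,\ln(1-\xi)+2\,{\rm Li}_2(\xi)-2\,{\rm Li}_2(\bar\xi).
$$

Therefore

$$
\langle\ell^2\rangle_c-\langle\ell\rangle_c^2=-\ln\frac{|p|^2}{|q_1|^2}\ln\frac{|p|^2}{|q_2|^2}+4i\,\mathcal D(-q_1/q_2).\tag{22}
$$

Here $\mathcal D(z)={\rm Im\,Li}_2(z)+\ln|z|\arg(1-z)$ is the Bloch–Wigner function, and we used $\mathcal D(1/\bar z)=\mathcal D(z)$. Since $f_c(0)\propto e^{-i\varphi}$ and Eq. (21) is real, passing to the real weight $f$ replaces $i$ by $\tan\varphi$.

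Adding the $(1,1)$ term, we obtain through two loops

$$
\boxed{\begin{aligned}\Sigma_{ab}&=I_a(q_1)\,I_b(q_2)\,e^{2\omega(q_1)\eta_1+2\omega(q_2)\eta_2}\,\mathcal V+\alpha_s^2\,\kappa_{ab}\,\mathcal E,\\ \mathcal E&=\ln\frac{|p|^2}{|q_1|^2}\ln\frac{|p|^2}{|q_2|^2}-4\tan\varphi\;\mathcal D(-q_1/q_2).\end{aligned}}\tag{23}
$$

The squared impact factors $I_a$ and the trajectory are known to this order from elastic scattering [9,13]. The squared vertex $\mathcal V=1+\alpha_sV/2\pi+O(\alpha_s^2)$ is common to all channels. The pole of $\tan\varphi$ arises only from dividing by the Born term.

The vertex carries two adjoint indices. Apart from the known coefficient $C$, the two-loop colour factors of $\mathcal V$ are therefore $N^2$, $Nn_f$, $n_f^2$ and $n_f/N$. A leading-colour calculation at fixed $n_f/N$ determines the first three. Equation (23) then supplies the full colour dependence of all channels, except for one common function multiplying $n_f/N$.

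In the pure gluon theory, $\frac32\alpha_s^2\mathcal E$ is the entire colour-suppressed correction. For $q_1=q_2$ it equals $\frac32\alpha_s^2\ln^24$, about 3.5% of the Born term at $\alpha_s=0.11$.

All unknown functions cancel in the double ratio

$$
\frac{\Sigma_{gg}\,\Sigma_{qq}}{\Sigma_{qg}\,\Sigma_{gq}}=1+\frac{3(N^2+1)}{4N^2}\,\alpha_s^2\,\mathcal E+O(\alpha_s^3).\tag{24}
$$

This holds for any $n_f$, and can be used to test a future full-colour calculation. Its colour factor is the one that governs the breaking of Regge-pole factorisation in elastic scattering [13].

## 6. Conclusions

We have computed the NLO vertex for the emission of a Higgs boson between two widely separated jets. Its virtual and real parts, Eqs. (6) and (15), are separately finite and contain only logarithms and one dilogarithm. Together with the known jet vertices and BFKL kernel they give the rate at NLL accuracy, Eq. (17). In this region the result extends both the NLO prediction of Ref. [1] and the LL resummation of Ref. [6].

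We have also found the colour-suppressed two-loop terms in the same limit, Eq. (23). Only the $n_f/N$ term of the two-loop vertex is left undetermined.

These results hold at large $m_t$ and at leading power in the rapidity gaps. The all-order and two-loop formulae assume Reggeon factorisation in the presence of the Higgs operator. We have verified it at one loop in the four-quark channel, but have not proved it in general. We have not evaluated hadronic cross sections numerically, so the effect on the scale uncertainty remains to be quantified.
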